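# A short proof that filtered algebraic K-theory determines the filtered K-theory of a graph C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers, Restorff, Ruiz and Sørensen proved that the ordered filtered algebraic K-theory of a complex Leavitt path algebra determines the ordered filtered K-theory of the graph C\*-algebra. We give a short proof for all countable graphs. After stabilization, every subquotient is a skew Laurent ring over a union of finite-dimensional algebras. Three lemmas of linear algebra then compare its K-theory with that of the crossed product. Beyond the foundations of K-theory, the only substantial input is the Pimsner–Voiculescu sequence.

## 1. Introduction

Graphs are countable and may have sinks, sources and infinite emitters. The Leavitt path algebra $L=L_{\mathbb C}(E)$ is a dense $*$-subalgebra of $C^*(E)$ [AAS, §5.2]. It is spanned by the elements $\mu\nu^*$, where $\mu,\nu$ are paths with the same range. It is graded by $\deg\mu\nu^*=|\mu|-|\nu|$, and the gauge action $\gamma_z$ is multiplication by $z^n$ in degree $n$.

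Consider either the lattice of graded ideals of $L$ or the lattice of closed gauge-invariant ideals of $C^*(E)$. A proper member $P$ is *prime* if, for members $I,J$, the inclusion $IJ\subseteq P$ forces $I\subseteq P$ or $J\subseteq P$. The *spectrum* is the space of primes with the hull–kernel topology. Its open sets correspond to the ideals in the lattice (see §4). Its locally closed sets therefore label the subquotients $J/I$, up to Noether isomorphisms.

The invariant $\mathsf{FK}^{\mathrm{alg},+}(E)$ consists of the spectrum of $L$, the algebraic K-groups of all its subquotients, the positive cones of the $K_0$-groups, and the maps in the long exact sequences of triples $I\subseteq J\subseteq J'$. The invariant $\mathsf{FK}^{\mathrm{top},+}(E)$ is defined in the same way from $C^*(E)$ and its six-term sequences. An isomorphism is a homeomorphism of spectra together with group isomorphisms that respect the maps and cones.

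**Theorem 1** ([ERRS1, Theorem 5.7]). *Every isomorphism $\mathsf{FK}^{\mathrm{alg},+}(E)\to\mathsf{FK}^{\mathrm{alg},+}(F)$ induces an isomorphism $\mathsf{FK}^{\mathrm{top},+}(E)\to\mathsf{FK}^{\mathrm{top},+}(F)$. If $E$ and $F$ have finitely many vertices and the first isomorphism preserves the class of the unit, then so does the second.*

Such an isomorphism restricts to one of the reduced invariants used in classification.

### Previous proofs

The proof in [ERRS1] follows Ruiz and Tomforde [RT], and it is the only one I know for arbitrary graphs. Ara, Hazrat and Li [AHL] prove a variant for row-finite graphs; see also the survey [CH]. The proof in [ERRS1] uses:

- the classification of the ideals on both sides by admissible pairs, and of the primes by maximal tails and breaking vertices;
- three graph constructions, one for ideals, one for quotients, and desingularization;
- the $K_0$ comparison of [HLMRT], which builds on the nonstable K-theory of [AMP] and hence on Bergman's universal ring constructions;
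- the $K_1$ comparison of [RT], which builds on the computation of the algebraic K-theory spectrum in [ABC].

### What is new

The proof below uses none of these results. One stabilization (§2) replaces the first two items and treats all graphs and all subquotients at once. The last two items are replaced by the following theorem, proved in full in §3.

Call $D$ *ultramatricial* if it is the union of an increasing sequence of finite-dimensional C\*-algebras, and write $\overline D$ for its completion. For a $*$-automorphism $\alpha$, let $D[t^{\pm1};\alpha]=\bigoplus_j Dt^j$, where $tdt^{-1}=\alpha(d)$ and $t^*=t^{-1}$.

**Theorem 2.** *Let $D$ be ultramatricial, $R=D[t^{\pm1};\alpha]$ and $A=\overline D\rtimes_\alpha\mathbb Z$.*

1. *The natural map $\kappa_0:K_0(R)\to K_0(A)$ is an order isomorphism. Both positive cones are the image of $K_0(D)^+$.*
2. *The natural map $\kappa_1:K_1(R)\to K_1^{\mathrm{top}}(A)$ is surjective with divisible kernel.*

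Two observations keep the proof short. First, the cone of $K_0(R)$ is squeezed between the image of $K_0(D)^+$ and the cone of $K_0(A)$, so projective modules need not be classified. Second, unipotent matrices have roots of all orders, so no vanishing theorem for Nil groups is needed.

**Credit.** The plan of discarding the divisible part of $K_1$ comes from [RT]. The stabilization is a form of the skew-product duality of [KP, RS], and skew Laurent rings are also used in [ABC]. Lemma 4 is a case of the twisted Grothendieck theorem, proved with a Mayer–Vietoris presentation in the style of [W]. Lemma 6 uses Higman's trick and the splitting of linear units from [BHS, AB, FH]. The lattice-theoretic view of primes appears in [AHL]. Lemma 5 is known for commutative $D$ [BH] and for graph algebras [AMP, HLMRT]. I have not found its general form or its proof, a Lyapunov-type inertia count, in the literature.

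### Standard facts

**(F1)** Let $D$ be ultramatricial. Closure is a bijection from the ideals of $D$ to the closed ideals of $\overline D$. We have $K_0(D)=K_0(\overline D)$ and $K_1^{\mathrm{top}}(\overline D)=0$, and $K_0$ is exact on ultramatricial algebras [Br, Bl].

Any finite set of matrices over $D$ lives over a finite-dimensional subalgebra. So for unital $D$, kernels and images of maps between finitely generated projective modules are direct summands. Also, idempotents with the same $K_0$-class are equivalent.

**(F2)** On rings with local units, algebraic $K_0$ and $K_1$ satisfy excision, are split exact, and are invariant under passing to the ring $M_\infty$ of finitely supported matrices. The algebraic and topological index maps $K_1\to K_0$ are given by the same formula [Co, Bl].

**(F3)** (Pimsner–Voiculescu [PV].) With $D$ and $A$ as in Theorem 2, there is an exact sequence
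$$0\to K_1^{\mathrm{top}}(A)\xrightarrow{\ \partial\ }K_0(D)\xrightarrow{1-\alpha_*}K_0(D)\to K_0(A)\to0 .$$
For unital $D$, we take $\partial$ to be minus the index map of the Toeplitz extension of $A$ by $\overline D\otimes\mathcal K$. That extension is generated by $\overline D\otimes1$ and $t\otimes V$, where $V$ is the unilateral shift.

## 2. Subquotients are skew Laurent rings

**Lemma 3.** *Closure is a lattice isomorphism from the graded ideals of $L$ to the gauge-invariant ideals of $C^*(E)$. Graded ideals have local units. For graded ideals $I\subseteq J$, the map*
$$M_\infty(J/I)\to(\overline J/\overline I)\otimes\mathcal K$$
*is isomorphic to an inclusion $D[t^{\pm1};\alpha]\subseteq\overline D\rtimes_\alpha\mathbb Z$, where $D$ is ultramatricial and $\ker(1-\alpha_*)\subseteq K_0(D)$ is free abelian.*

*Proof.* Index the matrix units $\varepsilon_{ij}$ by $\mathbb Z$, and grade $M_\infty(L)$ by
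$$\deg(x\otimes\varepsilon_{ij})=\deg x+i-j.$$
This grading comes from the circle action $\gamma_z\otimes\operatorname{Ad}\operatorname{diag}(z^i)$. The shift $t=\sum_i\varepsilon_{i+1,i}$ is a unitary multiplier of degree one. Hence $M_\infty(L)=D_L[t^{\pm1};\alpha]$, where $D_L$ is the degree-zero part and $\alpha=\operatorname{Ad}t$.

The algebra $D_L$ is spanned by the monomials
$$[\mu,\nu]_k=\mu\nu^*\otimes\varepsilon_{k-|\mu|,\,k-|\nu|}.$$
Call $k$ the *level*; $\alpha$ raises it by one. We have $[\mu,\nu]_k^*=[\nu,\mu]_k$, and for $k\le l$,
$$[\mu,\nu]_k[\sigma,\tau]_l=\begin{cases}[\mu\lambda,\tau]_l&\text{if }\sigma=\nu\lambda\text{ with }|\lambda|=l-k,\\0&\text{otherwise.}\end{cases}\tag{1}$$
Take the monomials whose paths lie in a fixed finite subgraph and whose level and matrix indices lie in $[-n,n]$. They are finite in number and span a $*$-algebra, so $D_L$ is ultramatricial. The canonical surjection $\overline{D_L}\rtimes\mathbb Z\to C^*(E)\otimes\mathcal K$ is equivariant and is injective on the fixed-point algebra. It is therefore an isomorphism.

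*Ideals.* Stabilization identifies our two lattices with the graded ideals of $D_L[t^{\pm1};\alpha]$ and the invariant closed ideals of $\overline{D_L}\rtimes\mathbb Z$. Each such ideal is generated by its degree-zero part (in the second case, by Fejér's theorem). By (F1), these ideals are respectively $D_I[t^{\pm1};\alpha]$ and its closure $\overline{D_I}\rtimes\mathbb Z$, where $D_I$ runs through the $\alpha$-invariant ideals of $D_L$. This gives the lattice isomorphism. Crossed products by $\mathbb Z$ are exact, so the subquotients have the stated form with $D=D_J/D_I$.

The degree-zero part of $J$ itself is a corner of $D_J$, so it is ultramatricial. Given finitely many homogeneous $x\in J$, it contains a projection that is a unit for all the $x^*x$ and $xx^*$, and hence for all the $x$. Thus $J$ has local units.

*Freeness.* Let $H_n$ be the span of the monomials with level in $[-n,0]$, with $H_{-1}=0$, and let $H=\bigcup H_n$. By (1), each $H_n$ is an ideal of $H$, and the monomials of one level multiply as matrix units. So $H_n/H_{n-1}$ is a direct sum of algebras $M_d(\mathbb C)$ with $d\le\infty$. Passing to
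$$H'=(H\cap D_J)/(H\cap D_I)\subseteq D$$
only deletes summands from these layers. By exactness, $G=K_0(H')$ is the union of a chain of subgroups with free successive quotients. Hence $G$ is free.

Now $\alpha^{-1}(H')\subseteq H'$ and $D=\bigcup_n\alpha^n(H')$. So $K_0(D)$ is the direct limit of $G\xrightarrow{\varphi}G\xrightarrow{\varphi}\cdots$, where $\varphi=(\alpha^{-1}|_{H'})_*$, and $\alpha_*^{-1}$ acts on each term as $\varphi$. Direct limits are exact, and $\varphi$ is the identity on $\ker(1-\varphi)$. Therefore $\ker(1-\alpha_*)\cong\ker(1-\varphi)\subseteq G$, which is free. ∎

## 3. Proof of Theorem 2

In Lemmas 4–6, $D$ is unital and modules are right modules. For an element or matrix $\xi$ over $R$, let $\xi_j$ be its component of degree $j$. Let $R[i,j]=\bigoplus_{k=i}^jDt^k$, which is a free $D$-module.

**Lemma 4.** *The map $K_0(D)\to K_0(R)$ is surjective.*

*Proof.* Let $e\in M_n(R)$ be an idempotent with entries in $R[-m,m]$. Put
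$$W=R[-m,m]^n,\qquad M=eW,\qquad M'=e\,R[-m,m-1]^n .$$
By (F1), $M$ and $M'$ are finitely generated projective $D$-modules. Define
$$d:M'\otimes_DR\to M\otimes_DR,\qquad d(\xi\otimes x)=\xi\otimes x-\xi t\otimes t^{-1}x .$$
Grade both sides by the degree of $x$. Then $d$ leaves the top component of any element unchanged, so it is injective. It remains to show that $Q=\operatorname{coker}d$ is isomorphic to $eR^n$, since then $[e]=[M\otimes R]-[M'\otimes R]$.

Let $s:R^n\to Q$ be the $R$-linear map with $s(\xi)=e\xi\otimes1$ for $\xi\in D^n$. For such $\xi$ and $|j|\le m$, the relations of $Q$ give $e\xi t^j\otimes t^{-j}=e\xi\otimes1$. Hence $s(\eta)=e\eta\otimes1$ for all $\eta\in W$. So $s$ is surjective, and it kills the columns of $1-e$, which lie in $W$. Thus $s$ maps $eR^n$ onto $Q$. The multiplication map $Q\to eR^n$ is a left inverse of this restriction, which is therefore an isomorphism. ∎

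**Lemma 5.** *Every positive class in $K_0(A)$ comes from $K_0(D)^+$.*

The idea is to count solutions of a recurrence $x\xi=0$ on a long interval. If $x$ is bounded below, the solutions concentrate at the two ends. This prevents their dimension from growing with the interval.

*Proof.* For a finitely generated projective $D$-module $M$, put $\dim M=[M\otimes_DA]\in K_0(A)$. Write $g\preceq h$ if $h-g$ has the form $\dim M$. By (F1), an injection $M\to M'$ of such modules gives $\dim M\preceq\dim M'$. For $M\subseteq R$ we have $\dim Mt=\dim M$.

Let $p$ be a projection over $A$. By (F3), $[p]=[q']-[q]$ for projections $q,q'$ over $D$. We must show that $[q]\preceq[q']$.

After adding an identity matrix to $q$ and $q'$, we have $p\oplus q\sim q'$. Replacing $D$ by a matrix algebra, we may assume that $q,q'\in D$ and that $v^*v=q$ for some $v\in q'Aq$. Approximating $2v$ gives $x\in q'Rq$ with $x^*x\ge q$. Say $x\in R[-m,m]$ with $m\ge1$.

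Put $|\xi|^2=(\xi^*\xi)_0=\sum_j\xi_j^*\xi_j\in D$. Taking the degree-zero part is a positive map, so
$$|\xi|^2\le|x\xi|^2\le\|x\|^2|\xi|^2\qquad(\xi\in qR).\tag{2}$$

Fix an integer $c>2\|x\|^2$ and let $n=4mc-1$. Define
$$S_l=\{\xi\in qR[0,l]:(x\xi)_k=0\text{ for }m\le k\le l-m\},\qquad S=S_{n-1},\quad T=S_n .$$
These modules are finitely generated projective by (F1). Passing from $S$ to $T$ adds one unknown and one equation: $T$ is the kernel of a map $S\oplus qDt^n\to q'Dt^{n-m}$. Hence
$$\dim S+[q]\preceq\dim T+[q'],$$
and it suffices to prove that $\dim T\preceq\dim S$.

Let $\Delta$ consist of the first $2m$ and the last $2m$ integers in $[0,n]$. For $\xi\in T$, put $\xi'=\sum_{j\in\Delta}\xi_j$. A nonzero component of $x\xi$ has degree $k<m$ or $k>n-m$, so it equals the corresponding component of $x\xi'$. By (2),
$$|\xi|^2\le|x\xi|^2\le|x\xi'|^2\le\tfrac c2|\xi'|^2.\tag{3}$$

Put $w_j=c\cdot\#(\Delta\cap[0,j])-(j+1)$. Then $w_{-1}=0$, and $w_n=0$ by the choice of $n$. On $S$, consider the Hermitian form
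$$Z(\eta)=\sum_{j=0}^{n-1}w_j\,\eta_j^*\eta_j.$$
In the basis $(t^j)$, the module $S$ is the range of a projection $\Pi\in M_n(D)$, and $Z$ has matrix $\Pi\operatorname{diag}(w_j)\Pi$. The finite-dimensional spectral theorem gives $S=S_+\oplus S_-$, with $Z\ge0$ on $S_+$ and $Z\le0$ on $S_-$.

For $\xi\in T$, both $\eta=\xi-\xi_n$ and $\zeta=(\xi-\xi_0)t^{-1}$ lie in $S$. By (3),
$$Z(\eta)-t^*Z(\zeta)t=\sum_{j=0}^n(w_j-w_{j-1})\,\xi_j^*\xi_j=c|\xi'|^2-|\xi|^2\ge|\xi|^2 .$$
If $\eta\in S_-$ and $\zeta\in S_+$, then the left side is $\le0$, so $\xi=0$. Thus $\xi\mapsto(\eta,\zeta t)$ induces a $D$-linear injection
$$T\to S/S_-\oplus St/S_+t.$$
It follows that $\dim T\preceq\dim S_++\dim S_-=\dim S$. ∎

**Lemma 6.** *The map $\kappa_1$ is surjective with divisible kernel.*

*Proof.* Call $u=1-e+v$ a *basic unitary* if $e\in M_n(D)$ is a projection, $v$ is homogeneous of degree one, and $v^*v=vv^*=e$. In the Toeplitz extension, $u$ lifts to the isometry $(1-e)\otimes1+v\otimes V$, whose defect projection is $e\otimes(1-VV^*)$. Hence
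$$\partial\kappa_1\big([u]-k[t]\big)=[e]-k[1].\tag{4}$$

*Surjectivity.* Any $\alpha_*$-fixed class in $K_0(D)$ can be written $[e]-k[1]$, and then $[\alpha(e)]=[e]$. Choose $w$ over $D$ with $w^*w=\alpha(e)$ and $ww^*=e$. Then $1-e+wt$ is a basic unitary. By (4) and (F3), $\kappa_1$ is surjective.

*The kernel.* Let $N\subseteq K_1(R)$ be generated by the classes of invertible matrices over $D$ and of unipotent matrices over $R$. Each such matrix has roots of all orders of the same kind, and is connected to $1$ in $GL_n(A)$. So $N$ is divisible and $N\subseteq\ker\kappa_1$.

We claim that every class is congruent modulo $N$ to $[u]-k[t]$, with $u$ basic and $k\ge0$. This implies that $\ker\kappa_1=N$. Indeed, if such a class is in the kernel, then $[e]=k[1]$ by (4). After stabilizing and conjugating over $D$, we have $e=1_k\oplus0$. Then $v\in GL_k(D)\,t$, so $[u]-k[t]\in N$.

To prove the claim, let $x\in GL_n(R)$. After multiplying by some $t^k$, its degrees lie in $[0,d]$. If $d\ge2$, put $h=x_dt^{-1}$. The identity
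$$\begin{pmatrix}1&-h\\0&1\end{pmatrix}\begin{pmatrix}x&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}x-x_d&-h\\t&1\end{pmatrix}$$
lowers $d$ without changing the class. So assume $x=a+b$, with $a$ of degree zero and $b$ of degree one.

Write $x^{-1}=y=y_-+y_+$, where $y_-$ is the part of negative degree. The element $e=y_-x=1-y_+x$ has only degrees $\le0$ by the first expression and only degrees $\ge0$ by the second. So it has degree zero. The same holds for $f=xy_-=xex^{-1}$. Explicitly,
$$e=y_{-1}b=1-y_0a,\qquad f=by_{-1}=1-ay_0.\tag{5}$$
Comparing degrees in $ey=y_-$ gives $ey_-=y_-$. Hence $e$ and $f$ are idempotents.

By (5), $a$ restricts to an isomorphism $(1-e)D^n\to(1-f)D^n$. By (F1), this extends to some $g\in GL_n(D)$ with $ge=fg$. Replace $x$ by $g^{-1}x$, and so $y$ by $yg$. Now $f=e$, both $a$ and $b$ commute with $e$, and $a(1-e)=1-e$. By (5), $v=be$ is invertible in the corner of $e$. Therefore
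$$x=(1-e+v)(1+z_-+z_+),\qquad z_-=v^{-1}ae,\quad z_+=b(1-e).$$

The elements $z_\pm$ have degree $\pm1$ and lie in complementary corners. In its corner, $1-e+z_+$ has inverse $y_+$, which has only degrees $\ge0$. Comparing degrees shows that $y_j=(-z_+)^j$ for $j\ge1$, so $z_+$ is nilpotent. Likewise $e+z_-$ has inverse $y_-v$, which has only degrees $\le0$, so $z_-$ is nilpotent. Thus $[x]\equiv[1-e+v]$ modulo $N$.

Finally, conjugate over $D$ to make $e$ a projection, and replace $v$ by $v(v^*v)^{-1/2}$. This gives a basic unitary. Since $v^*v$ has degree zero, the class modulo $N$ is unchanged. ∎

*Proof of Theorem 2.* Suppose first that $D$ is unital. Since $\alpha$ is inner in $R$, we have maps
$$\operatorname{coker}(1-\alpha_*)\to K_0(R)\xrightarrow{\kappa_0}K_0(A).$$
The first is surjective by Lemma 4, and the composite is bijective by (F3). So $\kappa_0$ is bijective. The positive cones map as $K_0(D)^+\to K_0(R)^+\to K_0(A)^+$, and this composite is surjective by Lemma 5. This proves part 1. Part 2 is Lemma 6.

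In general, let $\widetilde D$ be the unitization. By split exactness, $\kappa_i$ for $\widetilde D$ is the direct sum of $\kappa_i$ for $D$ and $\kappa_i$ for $\mathbb C$. Bijectivity, surjectivity and divisibility of the kernel all pass to summands.

For the cones, let $p$ be a projection over $A$. Lemma 5 gives $[p]=[q]$ for a projection $q$ over $\widetilde D$. Mapping to $K_0(C(\mathbb T))=\mathbb Z$ shows that the scalar part of $q$ has rank zero. So $q$ is a projection over $D$, and the cones agree as before. ∎

## 4. Proof of Theorem 1

In both lattices $IJ=I\cap J$; for graded ideals this follows from the existence of local units. So the primes and their topology depend only on the lattice. By Lemma 3, closure is therefore a homeomorphism of spectra.

A gauge-invariant ideal is the intersection of the primitive ideals $P$ containing it, and hence of the primes $\bigcap_z\gamma_z(P)$. So in both lattices every ideal is an intersection of primes, and open sets correspond bijectively to ideals. The homeomorphism thus matches each subquotient $J/I$ with $\overline J/\overline I$.

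By Lemma 3 and stability, Theorem 2 applies to $J/I\to\overline J/\overline I$. Moreover $K_1^{\mathrm{top}}(\overline J/\overline I)$ is free, by Lemma 3 and (F3). A free abelian group has no nonzero divisible subgroup, so $\ker\kappa_1$ is the largest divisible subgroup $\mathrm{Div}$ of $K_1(J/I)$. We obtain
$$K_0(\overline J/\overline I)\cong K_0(J/I),\qquad K_1^{\mathrm{top}}(\overline J/\overline I)\cong K_1(J/I)/\mathrm{Div}.\tag{6}$$
The first isomorphism preserves the cones, and the class of the unit when there is one.

The identifications (6) are natural for inclusion and quotient maps, and so for the Noether isomorphisms. They commute with index maps by (F2). The exponential maps vanish. Indeed, for $I\subseteq J\subseteq J'$, the composite
$$K_0(D_{J'}/D_I)\to K_0(D_{J'}/D_J)\to K_0(\overline{J'}/\overline J)$$
is surjective by (F1) and (F3), and it factors through $K_0(\overline{J'}/\overline I)$.

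So $\mathsf{FK}^{\mathrm{top},+}$ is obtained from $\mathsf{FK}^{\mathrm{alg},+}$ by keeping degrees $0$ and $1$, dividing each $K_1$ by its largest divisible subgroup, and inserting zero exponential maps. Every isomorphism respects this construction. ∎

## 5. The Abrams–Tomforde conjecture

For completeness we also derive the applications in [ERRS1].

**Corollary 7.** *If $L_{\mathbb C}(E)$ and $L_{\mathbb C}(F)$ are isomorphic as rings, or are Morita equivalent, then $\mathsf{FK}^{\mathrm{top},+}(E)\cong\mathsf{FK}^{\mathrm{top},+}(F)$. If they are isomorphic unital rings, this isomorphism can be chosen to preserve the class of the unit.*

*Proof.* An ideal $J$ of $L$ is graded if and only if $J=J^2$. Local units give one direction. For the other, let $\delta(x)=\sum_n nx_n$. This is a derivation, so if $J=J^2$ then $\delta(J)\subseteq\delta(J)J+J\delta(J)\subseteq J$. Now $J$ is a complex subspace because $L$ has local units, and a $\delta$-invariant subspace is graded.

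A ring isomorphism therefore preserves graded ideals. It induces an isomorphism of $\mathsf{FK}^{\mathrm{alg},+}$, which preserves the class of the unit if there is one.

Morita equivalent Leavitt path algebras have isomorphic rings $M_\infty(L)$ [AT, Corollary 9.11]. The idempotent ideals of $M_\infty(L)$ are the ideals $M_\infty(J)$ with $J$ graded, so stability again gives an isomorphism of $\mathsf{FK}^{\mathrm{alg},+}$. In both cases, apply Theorem 1. ∎

As in [ERRS1], the conjecture now follows wherever the C\*-algebras are classified. Ordered reduced filtered K-theory determines $C^*(E)$ up to stable isomorphism among finite graphs with Condition (H) [ERRS2, Theorem 6.1], and in fact among all graphs with finitely many vertices [ERRS3, Theorem 3.1]. For these graphs, Corollary 7 recovers the known result that Morita equivalence of the Leavitt path algebras implies strong Morita equivalence of the graph C\*-algebras.
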